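# Freezing law and optimal temperature for the magnetic micro-domains of a film growing through its percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat rigorously a lattice model of magnetic islands that coalesce at random coverages while their moments relax by thermal activation. Let $v$ be the growth rate, $\Lambda=\ln(1/v)$, and $T$ the temperature. At and slightly above the percolation threshold, the film freezes into domains whose correlation area $S$ obeys $\ln S\asymp(T\Lambda)^2$ for $1\ll T\Lambda\lesssim\sqrt{\ln\Lambda}$. At higher temperatures it reaches the threshold in equilibrium. The domain area at the threshold is largest, and the wall density smallest, at $T\asymp\sqrt{\ln\Lambda}/\Lambda$. The reason is that weak young contacts limit the energy barrier of a critical region of size $R$ to order $\sqrt{\ln R}$. For a periodic array with $T\Lambda$ fixed above the anisotropy barrier, the correlation area instead diverges as $v\to0$.

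## 1 Introduction

An ultrathin ferromagnet acquires its domains while its islands are still merging. Brinzanik, Jensen and Bennemann [1] simulated growth and magnetic relaxation together. Near the percolation threshold they found metastable domains covering several islands. The mean domain area had a maximum as a function of temperature, and a periodic array formed large domains quickly. They therefore attributed the micro-domains to the irregular morphology.

These observations concern one growth rate and a finite cell. They do not give the law for the domain size or for the position of the maximum. We derive such laws on the infinite lattice, with the flip rates of [1] and an idealized geometry. Our findings are the following, with $b=T\ln(1/v)$.

i) When couplings grow continuously from zero, the barriers at the threshold grow as $\sqrt{\ln R}$ and have Gaussian tails.

ii) The frozen correlation area lies between $ce^{cb^2}$ and $e^{C(1+b^2)}$. This persists in a range of coverages above the threshold, where the equilibrium state is ordered.

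iii) Once $b^2$ exceeds a multiple of $\ln\ln(1/v)$, the correlation area at the threshold takes its equilibrium value.

iv) The crossover between ii) and iii) fixes the optimal temperature up to a constant factor.

v) A periodic array obeys no upper bound like ii).

Earlier studies of growing films [1,2], of quenched diluted magnets [3] and of slow cooling [4] rest on simulations and scaling arguments. For critical clusters with equal bonds, Henley and Rammal and Benoit found barriers proportional to $\ln R$ [5]. A heuristic Arrhenius estimate based on their law gives $\ln S\propto b$. We show that this is wrong for coalescing islands.

Rigorous results on slow relaxation in diluted magnets [6,7] concern fixed couplings. Our slow objects are the compact clusters of Dhar, Randeria and Sethna [6]. What is new is that they control the dynamics even at the threshold, and that they cut off spatial correlations. The smallness of typical cuts through weak bonds is known from critical first-passage percolation [8]; we need a Gaussian tail for the whole barrier. To our knowledge, the laws i)–iv) have not been obtained before.

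Section 2 defines the model and lists the tools we use. Section 3 states and proves the results. Section 4 describes their limits.

## 2 Model

**Growth model.** Islands of unit area occupy the sites of $\mathbb Z^2$. The coverage is $p=vt$, with time measured in inverse attempt frequencies. The islands joined by an edge $e$ touch at coverage $u_e$, where the $u_e$ are independent and uniform on $[0,1]$. The edge is *open* if $u_e\le p$, so the percolation threshold is $p=1/2$. Its coupling, proportional to the length of the common border, is

$$J_e(p)=\min\{1,(p-u_e)_+/w\}^{\alpha},\qquad 0<w<\tfrac12,\quad 0<\alpha\le1 .$$

Overlapping discs correspond to $\alpha=1/2$. In the *periodic array* all $u_e$ equal $1/2$.

**Magnetic structure.** The moments $\sigma_i=\pm1$ are initially independent and unbiased. The energy is $-\sum J_{ij}\sigma_i\sigma_j$. The anisotropy barrier $A_i\in(0,A]$ is a fixed symmetric Lipschitz function of the four couplings at $i$. A flip that changes the energy by $\Delta$ has rate $e^{-\beta U}$, where $\beta=1/T$ and

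$$U=\begin{cases}A_i\,(1+\Delta/4A_i)^2,&|\Delta|\le4A_i,\\ \max(\Delta,0),&\text{otherwise.}\end{cases}$$

These are the Arrhenius and Metropolis rates of [1], with material constants independent of $T$. They satisfy detailed balance. Moreover, $U$ is Lipschitz, is nondecreasing in $\Delta$, and lies between $\Delta_+$ and $\Delta_++A$.

**Observables.** We average over disorder and dynamics at a final coverage $p$, after which the couplings are held fixed. The *correlation area* is

$$S=\sum_x\mathbb E[\sigma_0\sigma_x].$$

Its value in the free-boundary Gibbs state with the same couplings is $S_{\rm eq}$.

An open edge is *broken* if its spins differ. The *wall density* $\rho$ is the probability that a given edge is open and broken. A *domain* is a component of the graph of unbroken open edges. The mean domain area of [1] is $\bar S=1/\mathbb E[|\text{domain of }0|^{-1}]$. Its upper limit $\bar S_0$ is the same quantity for open clusters. We put

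$$D=1/\bar S-1/\bar S_0 .$$

This is the excess number of domains per site. Deleting an edge creates at most one component, so $0\le D\le2\rho$.

We write

$$\Lambda=\ln\frac1v,\qquad b=T\Lambda,\qquad T_*=\frac{\sqrt{\ln\Lambda}}{\Lambda},\qquad \delta_T=\mathbb E[e^{-2\beta J_e};u_e\le p]\asymp\min(T,1)^{1/\alpha}.$$

Here $\asymp$ means equality up to constant factors. Positive constants $c,C$ depend only on the model and on parameters declared fixed. Throughout, $\Lambda$ is sufficiently large. $B(y,s)$ is the box of radius $s$ about $y$ in the maximum norm, and $B_s=B(0,s)$.

**Monotone coupling.** Give each site two rate-one Poisson processes of marks, called $+$ and $-$, with uniform labels. A mark sets the spin to its own sign if its label is below the rate of the corresponding flip. We call the marks and initial spins the *data*.

This construction preserves the order of initial and boundary conditions. Spins increase with the initial spins and the $+$ marks, and decrease with the $-$ marks. The Harris inequality and spin-flip symmetry therefore give

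$$\mathbb E[\sigma_0\sigma_x\mid u]\ge0. \tag{1}$$

**Known results.** Let $P_q$ denote bond percolation and $\chi(q)$ the mean size of the cluster of $0$, with $\chi=1$ for $q\le0$. Besides the Griffiths and BK inequalities and Russo's formula, we use the following [9,10].

- (P1) At $q=1/2$, the probability that $B_s$ is connected to the boundary of $B_{2s}$ is at most $1-2c_0$, with $c_0>0$. The probability that $0$ is connected to distance $s$ is at most $Cs^{-a}$, with $0<a<1$.
- (P2) $\sum_{x\in B_R}P_{1/2}(0\leftrightarrow x\text{ in }B_R)\ge R$.
- (P3) $P_{1/2-\delta}(0\text{ is connected to distance }n)\le C\exp(-cn\delta^C)$.
- (P4) $\chi(\frac12-\delta)\ge c\sqrt M\,\chi(\frac12-M\delta)$ for $1\le M\le1/2\delta$.

(P4) follows from Kesten's relations $\chi\asymp L^2\pi_1(L)^2$ and $\delta L^2\pi_4(L)\asymp1$, and from $\pi_1(L)\ge c(L'/L)^{1/2}\pi_1(L')$ for $L'\le L$. Here $L$ is the correlation length and $\pi_k$ are the arm probabilities.

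Given $u$, the random-cluster measure lies between the independent percolations with edge probabilities $\tanh\beta J_e$ and $1-e^{-2\beta J_e}$ [9]. Averaging over $u$ gives:

- (P5) The averaged random-cluster measure lies between $P_{p-2\delta_T}$ and $P_{p-\delta_T}$. In particular $\chi(p-2\delta_T)\le S_{\rm eq}\le\chi(p-\delta_T)$.

## 3 Results and Discussion

**Theorem 1 (correlation area).** *There are constants $K,c,C$ with the following properties.*

*(a) If $b^2\le K\ln\Lambda$ and $\frac12\le p\le\frac12+e^{-C(1+b^2)}$, then*
$$c\,e^{cb^2}\le S\le e^{C(1+b^2)} .$$

*(b) If $b^2\ge K\ln\Lambda$ and $p=\frac12$, then $|S-S_{\rm eq}|\le1/\Lambda$.*

*(c) At $p=\frac12$ we have $\Lambda^c\le\sup_TS\le\Lambda^C$. Every temperature at which $S$ reaches half of its supremum satisfies $T\asymp T_*$.*

**Theorem 2 (mean domain area and wall density).** *Fix $w<p<1$. For all $T>0$,*
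$$c(\delta_T+e^{-Cb^2})\le D\le2\rho\le\begin{cases}C(\delta_T+e^{-cb^2}),&p\le\frac12,\\ C(T+1/b)^{1/2},&p>\frac12.\end{cases}$$

For $p\le1/2$, balancing the two terms shows that the minima of $D$ and $\rho$ are of order $T_*^{1/\alpha}$ and occur at $T\asymp T_*$. This locates the maximum of $\bar S$. For $p>1/2$, $D$ tends to zero at $T=\Lambda^{-1/2}$, but not at fixed $T$ or fixed $b$. So $\bar S$ again peaks at an intermediate temperature.

**Theorem 3 (periodic array).** *Fix $b>A$ and $p>\frac12$. For the periodic array, $S\ge c\Lambda$.*

To compare the two arrays, fix a large $b$ and a coverage $p>1/2$ in the window of Theorem 1(a), and let $v\to0$. The irregular film percolates, and $S_{\rm eq}=\infty$ by (P5). Its correlation area covers many islands but stays bounded, while that of the periodic array diverges. Within this model, irregularity is therefore what stabilizes the micro-domains, as proposed in [1].

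### 3.1 Energy barriers

Order the sites of a finite set $V$. Consider the largest total coupling between an initial segment and the rest of $V$. Let $W(V)$ be the minimum of this quantity over all orders. It increases with $V$ and with $p$.

**Lemma 1.** *For $p\le\frac12$, $R\ge1$ and $x>0$,*
$$\mathbb P(W(B_R)>x)\le CR^2e^{-cx^2}.$$

The barrier for reversing $B_R$ with free boundary is at most $2W(B_R)$, so it is $O(\sqrt{\ln R})$ with high probability. This order is attained at $p=1/2$. Indeed, $B_R$ contains with high probability a square of side $c\sqrt{\ln R}$ in which all $J_e=1$, and a wall must bisect this square during reversal.

*Proof.* Take $p=1/2$. Let $Y(y,s)$ be the least total coupling of a set of edges of $B(y,2s)$ that meets every path from $B(y,s)$ to the boundary of $B(y,2s)$. Write $Y_s=Y(0,s)$. Always $Y_s\le Cs$.

*Step 1: typical cuts are cheap.* Let $f$ be the indicator of an open crossing of this annulus. We can determine $f$ by choosing a radius uniformly in $[s,2s]$ and exploring the open clusters that meet the square of that radius. By (P1), each edge is examined with probability at most $Cs^{-a}$. The theorem of Schramm and Steif [11] bounds the Fourier weight of an indicator at level $k\ge1$ by $k$ times this probability:
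$$\sum_{|I|=k}\hat f(I)^2\le Cks^{-a}.$$

Call $e$ strong if $u_e\le\frac12-\delta$, and weak if it is open but not strong. Let $g$ be the conditional mean of $f$ given the set of strong edges. The squared correlation between "open" and "strong" is $(1-2\delta)/(1+2\delta)$. Hence
$$\operatorname{Var}g\le Cs^{-a}\sum_kk(1-2\delta)^k\le Cs^{-a}\delta^{-2}.$$
For $\delta=\frac12s^{-a/4}$, (P1) and Chebyshev's inequality give $\mathbb P(g>1-c_0)\le Cs^{-a/2}$.

Let $N$ be the least number of weak edges whose removal destroys all open crossings, with $N=\infty$ if this is impossible. By Menger's theorem, $N\ge k$ yields $k$ crossings that share no weak edge. Given the strong edges, the BK inequality bounds the probability of this by $g^k$. Since $Y_s\le N(\delta/w)^\alpha$,
$$\mathbb E\min(Y_s,1)\le Cs^{-a/2}+C\delta^\alpha .$$

The same argument with no strong edges gives $\mathbb P(Y_s\ge k)\le(1-2c_0)^k$. For $\lambda\le1$ we have $e^{\lambda Y}-1\le\min(Y,1)e^{\lambda Y}$. The Cauchy–Schwarz inequality then provides $\lambda,\kappa>0$ such that
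$$\mathbb Ee^{\lambda Y_s}\le\exp(Cs^{-\kappa}).\tag{2}$$

*Step 2: Gaussian tails.* We use independent layers, as in Aizenman's bound on spanning clusters [12]. Let $1\le m\le s/10$ and $s'=\lfloor s/5m\rfloor$. For $j=1,\dots,m$, cover the square $\|y\|=s+(5j-2)s'$ by at most $Cm$ boxes $B(y,s')$ centred on it. Space them so that each $B(y,2s')$ meets boundedly many of the others. Let $Z_j$ be the sum of their $Y(y,s')$.

For every $j$, a crossing of the large annulus crosses one of these small annuli. Hence $Y_s\le\min_jZ_j$. The $Z_j$ are independent, and each splits into boundedly many sums of independent terms. Hölder's inequality and (2) give
$$\mathbb P(Y_s>z)\le\exp\{-m[cz-Cm(m/s)^\kappa]\}.$$

We may assume that $x$ is large. Put $\theta=\kappa/(2+\kappa)$. For $s\ge x$ choose
$$x_s=x(x/s)^\theta,\qquad m=\lfloor\eta x(s/x)^\theta\rfloor,$$
with $\eta$ small. Then $m(m/s)^\kappa\le\eta x_s$ and $mx_s\ge\eta x^2/2$. It follows that $\mathbb P(Y_s>x_s)\le e^{-cx^2}$. For $s<x$ take the deterministic bound $x_s=Cs$. The sum of $x_s$ over all powers of two is at most $Cx$.

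*Step 3: ordering the sites.* Except with probability $CR^2e^{-cx^2}$, we have $Y(y,s)\le x_s$ for all powers of two $s\le R$ and all $y\in s\mathbb Z^2$ such that $B(y,s)$ meets $B_R$. Let $F(y,s)$ be the set reachable from $B(y,s)$ without using an optimal cut. It lies in $B(y,2s)$, and its edge boundary has total coupling at most $x_s$.

Let $V\subset B_R\cap B(y,4s)$ with $y\in2s\mathbb Z^2$. At most sixteen sets $F(y',s)$ cover $V$. Assign each site to the first of them that contains it, and list the resulting pieces consecutively. Edges between different pieces weigh at most $16x_s$ in total. Each piece lies in some $B(y',2s)$, so we can order it by the same procedure at scale $s/2$. This gives $W(B_R)\le C+16\sum_sx_s\le C'x$. Rescaling $x$ completes the proof. ∎

### 3.2 Regions that follow equilibrium

For fixed couplings bounded by $J_{\max}$, and any fixed boundary spins, the inverse spectral gap in $V$ satisfies
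$$t_{\rm rel}\le|V|\exp\{\beta(4W(V)+A+8J_{\max})\}.\tag{3}$$

This is the canonical-path bound of [13]. Pass from $\sigma$ to $\sigma'$ site by site in the optimal order. At a given step, the current state $\eta$ and its complementary state $\bar\eta$ determine $(\sigma,\sigma')$. Their Gibbs weights obey $\pi(\sigma)\pi(\sigma')\le e^{4\beta W}\pi(\eta)\pi(\bar\eta)$. Paths have at most $|V|$ steps, and all rates are at least $e^{-\beta(A+8J_{\max})}$.

Put $\tau=e^{\alpha\Lambda/4}$, $\varepsilon=e^{-\alpha\Lambda/3}$ and $b_0=30(A+8)/\alpha$.

**Lemma 2.** *Fix $M$. Suppose that $b\ge b_0$, $|V|\le\Lambda^M$, and $W(V)\le\alpha b/30$ at a time $t\ge\tau$. Consider the evolution in $V$ with fixed boundary spins and any state at time $t-\tau$. Its law at time $t$ is within $\varepsilon$ of the current Gibbs measure in total variation.*

*Proof.* Compare it with the evolution that uses the rates of time $t$ throughout $[t-\tau,t]$. The rates differ by at most $C\beta(v\tau)^\alpha$, and $\beta\le\Lambda$. So the two evolutions separate with probability at most $C\Lambda^{M+1}\tau^2v^\alpha\le\varepsilon/2$.

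For the second evolution, (3) gives $t_{\rm rel}\le\Lambda^Me^{\alpha\Lambda/6}$. Also $\ln(1/\pi_{\min})\le C\Lambda^{M+1}$. Its distance from equilibrium is therefore at most $\pi_{\min}^{-1}e^{-\tau/t_{\rm rel}}\le\varepsilon/2$. ∎

In equilibrium, Griffiths' inequality shows that an open edge is broken with probability at most $e^{-2\beta J_e}$. The average of this bound is $\delta_T$.

**Lower bound in Theorem 1(a).** By (1), $S\ge1$, so we may assume that $b$ is large. Let $R=\lfloor e^{c_1b^2}\rfloor$. Choose the constant defining the window so large that $R^2(p-\frac12)^\alpha$ is small. Then $W(B_{2R})$ exceeds its value at the threshold by at most $1$. Also, with probability at least $c_0$, no open path joins $B_R$ to the boundary of $B_{2R}$. This event is independent of the edges inside $B_R$.

On this event the cluster of $0$ has always been isolated. If also $W(B_{2R})\le\alpha b/30$, Lemma 2 applies to it. We discard all other environments and all distant sites using (1). By (P2) and Lemma 1,
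$$S\ge c_0R-CR^2\left(R^2e^{-cb^2}+\varepsilon+R^2\delta_T\right).$$
Here $R\le\Lambda^{c_1K}$ and $\delta_T\le\Lambda^{-1/2}$. For small $c_1$ the subtracted term is bounded. Together with $S\ge1$ this gives $S\ge cR$. ∎

**Upper bound in Theorem 2 for $p\le1/2$.** We may assume $b\ge b_0$. Applying Lemmas 1 and 2 to the cluster of $0$, when it lies in $B_R$, gives
$$\rho\le\delta_T+\varepsilon+CR^{-a}+CR^2e^{-cb^2}.$$
Take $R=\min(e^{c_1b^2},\Lambda^{1/(a\alpha)})$ with $c_1$ small, and use $\delta_T\ge c\Lambda^{-1/\alpha}$. ∎

**Proof of Theorem 1(b).** The main task is to exclude long-range correlations stored in rare slow regions. Let $R=\lceil\Lambda^{M_0}\rceil$. Call $y\in R\mathbb Z^2$ *sound* if:

- $W(B(y,2R))\le\alpha b/30$ at $p=1/2$;
- in $B(y,2R)$ with $+$ boundary, the equilibrium magnetization at $p=1/2$ is at most $e^{-\Lambda}$ throughout $B(y,R)$;
- no edge touching $B(y,2R)$ opens before time $\tau$.

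By monotonicity, the first two properties then hold at all earlier times. For a large fixed $M_0$, Lemma 1, (P3) and (P5) show that $y$ is unsound with probability at most $CR^2e^{-cb^2}+e^{-c\Lambda}$.

For $j\ge1$, start two evolutions in $B(y,2R)$ at time $(j-1)\tau$. One has all initial and boundary spins $+$, and the other has all of them $-$. The cell $B(y,R)\times[j\tau,(j+1)\tau]$ *fails* if they differ somewhere in it.

If $y$ is sound, Lemma 2 bounds the probability of a difference at a given site and time by $e^{-\Lambda}+2\varepsilon$. A difference persists for unit time with probability at least $e^{-2}$. Integrating over time, the cell fails with probability at most $CR^2\tau\varepsilon\le e^{-c\Lambda}$. Given $u$, the failures have a bounded range of dependence in the indices $(y/R,j)$.

Now run two evolutions in $B(z,nR)$ from the true initial spins, with $+$ and $-$ boundary. Call $z\in R\mathbb Z^2$ *screened* if they agree on $B(z,R)$ throughout the growth.

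Suppose all points of $R\mathbb Z^2$ in $B(z,nR)$ are sound. Any difference can be traced back to the boundary along a space-time path of differences. Away from the boundary this path cannot exist before time $\tau$, and by monotonicity every cell that it visits fails. A difference in $B(z,R)$ thus requires a chain of at least $n-3$ distinct failed cells. This has probability at most $e^\Lambda C^ne^{-cn\Lambda}$, which is below $e^{-\Lambda}$ for a large fixed $n$.

For large $K$, the unscreened points therefore form a finite-range dependent field of arbitrarily small density. By the Peierls argument, a circuit of screened points surrounds $0$ within $B_{kR}$, except with probability $Ce^{-ck}$. The true trajectories in the boxes along this circuit are locally determined. On this event, $\sigma_0$ is determined by the disorder and data in $B_{(k+n+1)R}$. Independence and symmetry give
$$\mathbb E[\sigma_0\sigma_x]\le Ce^{-c\|x\|/R}.$$
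Sites with $\|x\|>R^2$ therefore contribute $o(1/\Lambda)$ to $S$. By (P3) and (P5), the same is true for $S_{\rm eq}$.

For $\|x\|\le R^2$, sandwich the last time interval of length $\tau$ between the two extremal evolutions in $B_{2R^2}$. Sandwich the equilibrium state between the corresponding Gibbs measures. Lemmas 1 and 2 then bound the total difference between the remaining sums by
$$CR^4\left(R^4e^{-cb^2}+\varepsilon+e^{-\Lambda}\right).$$
This is $o(1/\Lambda)$ for large $K$, which we now fix. ∎

### 3.3 Frozen regions

In this subsection $b^2\le K\ln\Lambda$. Put $r=\lceil2b+r_0\rceil$ with $r_0$ a large constant, $\ell=2r+1$ and $p_0=(w+p)/2$. Note that $r/\beta\to0$ uniformly as $\Lambda\to\infty$.

Call $B_r$, or a translate of it, a *bead* if:

- all its internal edges have $u_e\le p_0-w$;
- all edges leaving it are closed at coverage $p$, except possibly the two at the *ports* $(\pm r,0)$, which do not open before $p_0$.

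Until coverage $p_0$ a bead is isolated. Afterwards all its internal couplings equal $1$. From the state reached at $p_0$, run evolutions $X^+$ and $X^-$ with both port spins pinned to $+$ and to $-$, respectively. Their rates do not depend on time, and they sandwich the true evolution.

The bead *holds* if $X^+$ and $X^-$ agree on its middle column until the end of growth. This event involves only the bead's own data and is invariant under spin reversal.

**Lemma 3.** *Given $u$, with probability at least $2^{-\ell^2-1}$ a bead holds and $X^-$ has a row of $+$ spins at all times from $p_0$ to the end of growth.*

*Proof.* By the Harris inequality, the bead is all $+$ at $p_0$ with probability at least $2^{-\ell^2}$. We start from this state and reset the clock. Below, $G$ denotes any factor bounded by $e^{C(r^2+\beta)}$, with $C$ independent of $r_0$. For large $r_0$ and $\Lambda$, each such factor is at most $e^{\beta r/2}$.

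Let $N(\sigma)$ count the broken edges, with the ports counted as $+$. The energies of both chains are $2N+O(1)$. Let $\Omega$ be the set of states with $N<r$ and a full $+$ row. In such a state, all unbroken rows and columns are $+$, and there are more than $r$ of each. A flip can thus leave $\Omega$ only when $N\ge r-4$.

Let $\pi^\pm$ be the two Gibbs measures conditioned on $\Omega$. They are reversible for the chains in which exits are suppressed. Both give the all-$+$ state weight at least $1/G$.

*Exit.* In stationarity, exits are attempted at rate at most $Ge^{-2\beta r}$. Starting from all $+$, an exit by time $t$ therefore has probability at most $Gte^{-2\beta r}$.

*Mixing.* For $\sigma\in\Omega$, choose a $+$ row and a $+$ column. Flip the $-$ spins in order of lattice distance from their intersection. Each flipped site already has two $+$ neighbours, so $N$ never increases. Apply the Cauchy–Schwarz inequality along these paths to
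$$\operatorname{Var}f\le\sum_\sigma\pi^\pm(\sigma)\,(f(\sigma)-f(+))^2.$$
There are at most $2^{\ell^2}$ paths, each with at most $\ell^2$ steps, so $t_{\rm rel}\le G$. After a time $t_1\le G$, the restricted chains are within $e^{-2\beta r}$ of $\pi^\pm$.

*Influence of the ports.* We use van den Berg's exchange argument [14]. Let $x$ be in the middle column, and sample $(\sigma,\sigma')$ from $\pi^+\otimes\pi^-$. Pairs with $N(\sigma)+N(\sigma')\ge r$ have probability at most $Ge^{-2\beta r}$.

For any other pair with $\sigma_x\ne\sigma'_x$, the component of $x$ in $\{\sigma\ne\sigma'\}$ meets fewer than $r$ columns. It therefore contains no neighbour of a port. Exchanging $\sigma$ and $\sigma'$ on this component preserves $N(\sigma)+N(\sigma')$, a common $+$ row, and the weight of the pair. It reverses the sign of $\sigma_x-\sigma'_x$. These pairs cancel, so
$$|\pi^+(\sigma_x)-\pi^-(\sigma_x)|\le Ge^{-2\beta r}.$$

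Since $X^-\le X^+$, the three estimates give, for $t\ge t_1$,
$$\mathbb P(X_x^+(t)\ne X_x^-(t))\le G(1+t)e^{-2\beta r}.\tag{4}$$
With probability at least $1/G$, all unpinned spins of $X^-$, and hence of $X^+$, are $+$ at time $t_1$. Applying (4) at time $t+t_1$ and the Markov property extends (4) to all $t\ge0$.

Finally, sum over $x$ and integrate up to time $e^\Lambda+1$, using persistence for unit time as before. An exit or a difference on the middle column has probability at most $Ge^{2\Lambda-2\beta r}\le Ge^{-\beta r}\le1/2$. ∎

**Lower bound in Theorem 2.** With probability at least $e^{-Cr^2}$, the cluster of $0$ consists of two beads joined by one edge. By Lemma 3 and symmetry, it then contains both signs with probability at least $e^{-Cr^2}$. On this event,
$$|\text{domain of }0|^{-1}-|\text{cluster of }0|^{-1}\ge(2\ell^2)^{-2},$$
and the left side is never negative. Hence $D\ge ce^{-Cb^2}$ for $b^2\le K\ln\Lambda$. This also settles the case $b<b_0$.

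For any $b\ge b_0$, consider the event that the cluster of $0$ is a single edge with $J_e\le\min(T,1)$. It has probability at least $c\delta_T$. By Lemma 2, this edge is broken with probability at least $(1+e^2)^{-1}-\varepsilon$. So $D\ge c\delta_T$. When $b^2>K\ln\Lambda$, this term dominates $e^{-Cb^2}$ for large $C$. ∎

**Upper bound in Theorem 1(a).** We show that holding beads make the transmission of correlations subcritical. The method is a quantitative form of the Aizenman–Grimmett enhancement argument [15]. We may assume $p\le3/4$.

Tile $\mathbb Z^2$ by translates of $B_{r+3}$. A *block* is a tile without its four corner sites. Its *terminals* are its sites with a neighbour outside it. Whenever the central box of a tile is a holding bead, delete all edges at its middle column. Call the remaining open graph the *cut graph*.

*Step 1: comparison in one block.* The open edges of a block partition its terminals into connected classes. Number the terminals cyclically as $z_1,\dots,z_n$, starting from $z_1=(-r-3,0)$. Let $\Pi_k$ be the partition in which $z_1,\dots,z_k$ form one class and the others are singletons.

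For $2\le k\le n$, consider a block that contains a bead and, besides it, exactly these open edges:

- a path from $z_1$ to $z_{k-1}$ along the rim, bypassing each missing corner through the site diagonally inside it;
- the straight path from $z_1$ to the left port;
- a shortest path from $z_k$ to the square of radius $r+1$, beginning with an inward step, continued along that square to the right port while avoiding $(-r-1,0)$.

The third path is disjoint from the first two. This pattern induces $\Pi_k$, and it induces $\Pi_{k-1}$ after cutting. By Lemma 3, the pattern occurs with a holding bead with probability at least $q=e^{-Cr^2}$.

Let $\mathcal A$ be a nonempty proper set of partitions that is closed under coarsening. It contains $\Pi_n$ but not $\Pi_1$. So for some $k$ it contains $\Pi_k$ but not $\Pi_{k-1}$. Cutting never creates connections, and therefore
$$P_{\rm cut}(\mathcal A)\le P_p(\mathcal A)-q\le P_{p-\delta}(\mathcal A),$$
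where $\delta$ is $q$ divided by the number of edges in a block.

Blocks are independent, so we can replace them one at a time. Connections between terminals in the cut graph are then dominated by percolation with parameter $p_{\rm in}=p-\delta$ inside blocks and $p_{\rm out}=p$ on all other edges.

*Step 2: spreading the gain.* Let $\vartheta(p_{\rm in},p_{\rm out})$ be the probability that a given site is connected to distance $d\ge30$. The edges outside blocks form components of at most twelve sites.

Suppose such an edge $e$ is pivotal. Open it, and take a self-avoiding open path that realizes the connection. This path contains a block edge $e'$ within twelve steps of $e$. Close all edges off the path at the sites between $e$ and $e'$. Then $e'$ is pivotal.

This modification has bounded size, so Russo's formula gives $\partial\vartheta/\partial p_{\rm out}\le C\,\partial\vartheta/\partial p_{\rm in}$. Integration yields
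$$\vartheta(p-\delta,p)\le\vartheta(p-\delta',p-\delta'),\qquad\delta'=\delta/(1+C).$$
For $p\le\frac12+\delta'/2$, (P3) now bounds the probability that the cut cluster of a given site reaches distance $d+Cr$ by $Cr\exp(-de^{-Cr^2})$.

*Step 3: correlations.* Condition on $u$ and on which beads hold. The data in different tiles remain independent, and each tile's data remain symmetric under spin reversal. The trajectory of a deleted column is a function of the data in its own bead. Thus each final spin is an odd function of the data in the tiles that meet its cut cluster.

The conditional mean of $\sigma_0\sigma_x$ therefore vanishes unless the cut clusters of $0$ and $x$ meet a common tile. In that case one of them reaches distance $\|x\|/2-Cr$. Summing the bound of Step 2 over $x$ gives $S\le e^{Cr^2}\le e^{C'(1+b^2)}$. ∎

**Proof of Theorem 1(c).** Let $T_1=\sqrt K\,T_*$. By (b), (P4) and (P5),
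$$S(T_1)\ge\chi(\tfrac12-2\delta_{T_1})-1/\Lambda\ge\Lambda^{1/3}.$$
For $T\le cT_*$, part (a) gives $S\le\Lambda^{1/4}$. For $T\ge MT_1$ with $M$ fixed, we have $\delta_T\ge cM\delta_{T_1}$. Then (b), (P4) and (P5) give $S(T)\le S(T_1)/4$ if $M$ is large. Finally, (a), (b), (P3) and (P5) give $S\le\Lambda^C$ at all temperatures. ∎

### 3.4 Connected films

The two remaining bounds use the dissipation of free energy, an idea due to Holley [16]. We work on a torus with either array and average over $u$. Our estimates for $\rho$ are uniform in the size of the torus, so they pass to $\mathbb Z^2$.

Let $E$ be the mean of $2\sum_{\rm broken}J_e$ per site. Let $h$ be the entropy per site of the spins given $u$, and put $F=E+T(\ln2-h)$. Then $F\ge E\ge0$ and $F(0)=0$. Detailed balance gives
$$\dot F=Q-T\Psi .$$
Here $Q$ is the mean of $2\sum_{\rm broken}\dot J_e$ per site, and $\Psi\ge0$ is the entropy production per site. Each coupling rises by at most $1$, so $\int\Psi\,dt\le4\beta$.

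**Lemma 4.** *Let $\beta\le C\Lambda$ and $k\le\Lambda$. Suppose that throughout a coverage interval of length at least $\Lambda^{-1/\alpha}$, every $k\times k$ box has $t_{\rm rel}\le e^{(1-c)\Lambda}$ for all boundary spins. Then at some coverage in this interval,*
$$E\le8J_{\max}/k+T\ln2+e^{-c'\Lambda}.$$

*Proof.* At some time in the interval, $\Psi\le\Lambda^Ce^{-\Lambda}$. Let $f$ be the density of the spin law with respect to the Gibbs measure at that time. The entropy production is at least four times the Dirichlet form of $\sqrt f$.

Let $V$ be a $k\times k$ box. By translation invariance, the conditional variance of $\sqrt f$ given the spins outside $V$ has mean at most $k^2t_{\rm rel}\Psi\le e^{-c\Lambda/2}$. Resampling $V$ from equilibrium changes the law, in mean total variation, by at most three times the square root of this number.

In equilibrium, the mean wall energy of the edges touching $V$ exceeds its minimum by at most $Tk^2\ln2$. That minimum is at most $8kJ_{\max}$, as the all-$+$ state shows. Dividing by $k^2$ proves the claim. ∎

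**Upper bound in Theorem 2 for $p>1/2$.** We may assume that $b$ is large and $T\le1$. By (3), Lemma 4 applies with $k=\lfloor b/20\rfloor$ on $[p-\Lambda^{-1/\alpha},p]$. Over this interval $F$ increases by at most $C/\Lambda$. Hence $E\le C(T+1/b)$ at coverage $p$. Treating the edges with $J_e\le\sqrt E$ separately gives $\rho\le C\sqrt E$. ∎

**Proof of Theorem 3.** All couplings now equal one function $J(t)$. Let $k=\lfloor\eta\sqrt\Lambda\rfloor$, and consider the interval in which $J$ rises from $kT$ to $2kT$. For large $\Lambda$ it ends before $p$ and is longer than $\Lambda^{-1/\alpha}$. A $k\times k$ box has $W\le(k+1)J$, so (3) gives
$$\ln t_{\rm rel}\le(A/b+8\eta^2+o(1))\Lambda .$$
For small $\eta$, Lemma 4 yields a time at which $F\le CT$, that is, $F/J\le C/k$.

Since $Q=(\dot J/J)E\le(\dot J/J)F$, the ratio $F/J$ cannot increase. At coverage $p$ we therefore have $\rho=E/4J\le C/k$. By (1) and a union bound along a lattice path,
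$$S\ge\sum_x(1-2\rho\|x\|_1)_+\ge ck^2\ge c'\Lambda .\qquad∎$$

## 4 Conclusion

For a lattice model of coalescing islands, we have proved that micro-domains form at the percolation threshold, that irregularity stabilizes them, and that their area peaks at an intermediate temperature. Two kinds of defects limit the order. Young contacts are broken thermally, with density of order $T^{1/\alpha}$. Compact groups of early contacts freeze, with density $e^{-\Theta(b^2)}$. The two densities balance at
$$T\asymp\frac{\sqrt{\ln\ln(1/v)}}{\ln(1/v)} .$$

The results have three limits. First, they are asymptotic in slow growth, and the constants in the exponents are not determined, so they give no numerical prediction for Co/Cu(001). Second, independent contact times replace the Eden geometry of [1], the wall density replaces its normalized roughness, and dipolar forces are omitted as they were there. Third, far above the threshold we establish a maximum of $\bar S$, but neither its precise position nor the size of $S$. Whether the closed film inherits the correlation area formed at the threshold remains open.
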